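\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed,times}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\eps}{\epsilon}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\E}[1]{\mathbf{E}\left[#1\right]}
\newcommand{\Var}[1]{\mathbf{Var}\left[#1\right]}
\newcommand{\Prob}[1]{\mathbf{Pr}\left[#1\right]}
\newcommand{\bi}{\boldsymbol{i}}
\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\bT}{\boldsymbol{T}}
\newcommand{\hH}{\boldsymbol{\hat H}}
\newcommand{\Est}{\textup{\texttt{EntropyEstimator}}}

\title{Estimation of Entropy in Constant Space \\ with a Simple Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aliakbarpour, McGregor, Nelson and Waingarten (NeurIPS 2022) proved that $O(1)$
words of memory and a stream of $O(k\log^4(1/\eps)/\eps^2)$ i.i.d.\ samples
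suffice to approximate the entropy of a distribution on $k$ symbols within
$\pm\eps$. We give a short, elementary proof of their theorem, which also lowers
the number of samples to $O(k/\eps^2)$. The algorithm is deterministic and
accumulates its estimate in one integer counter, with no bias correction and no
bucketing.
\end{abstract}

\section{Introduction}\label{sec:intro}

A streaming algorithm for a statistical problem sees independent samples from an
unknown distribution one at a time, and can remember very little about them. We
consider the problem of estimating the Shannon entropy of a distribution $\DD$
on $[k]=\{1,\dots,k\}$ to additive error $\eps$. With unlimited memory, the
sample complexity is $\Theta\big(k/(\eps\log k)+(\log^2k)/\eps^2\big)$
\cite{VV11,JVHW15,WY16}. Acharya, Bhadane, Indyk and Sun \cite{ABIS19} solved
the problem in $O(1)$ words of memory\footnote{A word holds
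$\Theta(\log(k/\eps))$ bits, as in \cite{ABIS19,AMNW22}.} with
$(k/\eps^3)\cdot\mathrm{polylog}(1/\eps)$ samples. Aliakbarpour, McGregor,
Nelson and Waingarten \cite[Theorem~2]{AMNW22} improved this to
$O(k\log^4(1/\eps)/\eps^2)$, which to our knowledge is the best earlier bound
in constant space. Their proof has two substantial parts: a polynomial
correction that reduces the bias, and a bucketing scheme that reduces the
variance. We show that both can be avoided.

\paragraph{Our Contribution.}
We prove that $O(1)$ words and $O(k/\eps^2)$ samples suffice
(Theorem~\ref{thm:main}). This is the theorem of \cite{AMNW22}, in the same
model and with the same success probability, but without the factor
$\log^4(1/\eps)$. The proof uses only the geometric and logarithmic series and
the inequalities of Markov and Chebyshev.

The algorithm combines two known ideas. One is the unbiased entropy estimator
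of Montgomery-Smith and Sch\"urmann \cite{MS14}. The other is the multilevel
Monte Carlo method of estimating a series by spending fewer trials on its later
terms \cite{Gil08,Vih18}. What we add is the observation that a square-root
allocation of trials suits this problem, and the short analysis that results.
Section~\ref{sec:finish} gives a closer comparison.

A different goal is pursued by Berg, Ordentlich and Shayevitz \cite{BOS24}, who
minimize the number of memory states. Their algorithm needs less memory than
ours, but it uses $\tilde O(k^c)$ samples for a fixed $c>1$, and its guarantee
requires $\eps>10^{-5}$.

\paragraph{Overview of Approach.}
Draw a sample and wait for it to reappear. Let $q_j$ be the probability that it
has not reappeared after $j$ further samples. The entropy, in nats, equals
$\sum_{j\ge1}q_j/j$. So collecting a reward of $1/j$ for surviving step $j$
gives an unbiased estimate; this is the estimator of \cite{MS14}. However, one
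run can cost about $k$ samples on average and have variance of order $\log^2k$,
so averaging runs only yields the bound $O(k\log^2k/\eps^2)$.

We instead write $1/j=(1/\sqrt j)\cdot(1/\sqrt j)$. Only a $1/\sqrt j$ fraction
of the runs are allowed to take step $j$, and the reward for surviving it is
raised to $1/\sqrt j$. The average length of a run is now about
$S=\sum_j q_j/\sqrt j=O(\sqrt k)$. A run that survives $T$ steps earns at most
$2\sqrt T$, so the average variance of a run is also $O(S)$. Hence we need
$O(\sqrt k/\eps^2)$ runs, at an average cost of $O(\sqrt k)$ samples each.

\section{The Algorithm and Its Analysis}\label{sec:alg}

Fix $k\ge2$ and $\eps\in(0,1)$, and let $p_i$ be the probability of $i\in[k]$
under $\DD$. Sums over $i$ range over the symbols with $p_i>0$. We write
$H(\DD)$ for the entropy in bits, and work until the last step with
\[
H=\sum_i p_i\ln(1/p_i)=H(\DD)\cdot\ln2 .
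\]

\subsection{An Estimator for $H$}

Figure~\ref{fig:est} describes the estimator. It has one parameter, the number
$n$ of runs, and it uses the non-increasing sequence of integers
\[
w_j=\big\lfloor n/\sqrt j\big\rfloor\in\{0,1,\dots,n\},\qquad j=1,2,\dots
\]
The integer $w_j$ is both the number of runs allowed to take step $j$ and the
reward for surviving that step.

\begin{figure}[ht]
\begin{framed}
\noindent Subroutine $\Est(\DD,n)$

\medskip
\noindent{\bf Input:} A stream of i.i.d.\ samples from $\DD$, and a positive
integer $n$.

\noindent{\bf Output:} An estimate $\hH$ of $H$.
\begin{enumerate}
\item Set $\bA\gets0$.
\item For $s=1,\dots,n$, perform run $s$:
  \begin{enumerate}
  \item Read a sample $\bi$, and set $j\gets1$.
  \item While $s\le w_j$: read a sample. If it equals $\bi$, end the run.
  Otherwise, set $\bA\gets\bA+w_j$ and then $j\gets j+1$.
  \end{enumerate}
\item Return $\hH=\bA/n^2$.
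\end{enumerate}
\end{framed}
\caption{The estimator for $H$.}\label{fig:est}
\end{figure}

\begin{theorem}\label{thm:main}
There is a deterministic one-pass streaming algorithm with the following
guarantee. Given $k\ge2$, $\eps\in(0,1)$ and i.i.d.\ samples from any
distribution $\DD$ on $[k]$, it always uses $O(1)$ words of memory and
$O(k/\eps^2)$ samples, and with probability at least $2/3$ its output is within
$\eps$ of $H(\DD)$.
\end{theorem}

We will bound the sample complexity, the bias and the variance by the same sum
$S$. Define
\[
q_j=\sum_i p_i(1-p_i)^j\qquad\text{and}\qquad
S=\sum_{j\ge1}\frac{q_j}{\sqrt j}\,.
\]
Thus $q_j$ is the probability that a sample differs from each of the next $j$
samples. We will twice use the bound
\begin{equation}\label{eq:sqrt}
\sum_{j=1}^m\frac1{\sqrt j}\le\int_0^m\frac{dx}{\sqrt x}=2\sqrt m
\qquad(m=0,1,2,\dots).
\end{equation}

\begin{lemma}\label{lem:series}
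We have $H=\sum_{j\ge1}q_j/j$ and $S\le3\sqrt k$.
\end{lemma}

\begin{proof}
For the identity, multiply $\ln(1/p_i)=\sum_{j\ge1}(1-p_i)^j/j$ by $p_i$ and sum
over $i$. For the inequality, note that $q_j\le1$, and that the geometric series
gives $\sum_{j\ge1}q_j=\sum_i(1-p_i)\le k$. By \eqref{eq:sqrt},
\[
S\le\sum_{j\le k}\frac1{\sqrt j}+\frac1{\sqrt k}\sum_{j>k}q_j
\le2\sqrt k+\sqrt k.\qedhere
\]
\end{proof}

\subsection{Bounding Samples, Bias and Variance}

\begin{lemma}\label{lem:main}
$\Est(\DD,n)$ reads at most $n(S+2)$ samples in expectation, and its output
satisfies
\[
0\le H-\E{\hH}\le\frac{2S}{n}\qquad\text{and}\qquad\Var{\hH}\le\frac{4S}{n}\,.
\]
\end{lemma}

\begin{proof}
Let $\bT_s$ be the number of times run $s$ adds to $\bA$, so that this run
contributes $\bA_s=\sum_{j=1}^{\bT_s}w_j$. Each run starts on unread samples, so
$\bA_1,\dots,\bA_n$ are independent. Since the $w_j$ are non-increasing,
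$\bT_s\ge j$ holds exactly when $s\le w_j$ and the first sample of the run
differs from the next $j$ samples of the stream. The first condition holds for
$w_j$ values of $s$, and the second has probability $q_j$. Therefore
\begin{equation}\label{eq:count}
\sum_{s=1}^n\Prob{\bT_s\ge j}=w_jq_j\qquad\text{for every }j\ge1.
\end{equation}

\emph{Samples.} Summing \eqref{eq:count} over $j$ gives
\begin{equation}\label{eq:length}
\sum_{s=1}^n\E{\bT_s}=\sum_{j\ge1}w_jq_j\le nS.
\end{equation}
Run $s$ reads at most $\bT_s+2$ samples, which proves the first claim.

\emph{Bias.} By \eqref{eq:count}, $\E{\bA}=\sum_{j\ge1}w_j^2q_j$. Every real
$x\ge0$ satisfies
$0\le x^2-\lfloor x\rfloor^2=(x-\lfloor x\rfloor)(x+\lfloor x\rfloor)\le2x$.
Taking $x=n/\sqrt j$ and using Lemma~\ref{lem:series}, we get
\[
H-\E{\hH}=\frac1{n^2}\sum_{j\ge1}\Big(\frac{n^2}{j}-w_j^2\Big)q_j
\in\Big[0,\frac{2S}{n}\Big].
\]

\emph{Variance.} By \eqref{eq:sqrt}, $0\le\bA_s\le2n\sqrt{\bT_s}$. Independence
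and \eqref{eq:length} now give
\[
\Var{\hH}\le\frac1{n^4}\sum_{s=1}^n\E{\bA_s^2}
\le\frac4{n^2}\sum_{s=1}^n\E{\bT_s}\le\frac{4S}{n}\,.\qedhere
\]
\end{proof}

\subsection{Setting the Parameters}\label{sec:finish}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n=1200\lceil\sqrt k\rceil\lceil1/\eps\rceil^2$ and
$M=30n\lceil\sqrt k\rceil=O(k/\eps^2)$. The algorithm executes $\Est(\DD,n)$,
and aborts if the subroutine asks for more than $M$ samples. Otherwise it
outputs $\hH/\ln2$, computed to within $\eps/4$.

Consider the subroutine without the limit on samples. By
Lemmas~\ref{lem:series} and~\ref{lem:main}, it reads at most $5n\sqrt k\le M/6$
samples in expectation, so by Markov's inequality it exceeds the limit with
probability at most $1/6$. Since $S/n\le\eps^2/400$, its bias is at most
$\eps^2/200\le\eps/4$ and its variance is at most $\eps^2/100$. By Chebyshev's
inequality,
\[
\Prob{|\hH-H|>\eps/2}\le\frac{\eps^2/100}{(\eps/4)^2}<\frac16\,.
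\]
With probability at least $2/3$ neither bad event occurs, and then the output is
within $\eps/(2\ln2)+\eps/4<\eps$ of $H(\DD)$.

Finally, the algorithm stores a constant number of integers, each bounded by a
fixed polynomial in $k/\eps$, so it uses $O(1)$ words.
Appendix~\ref{sec:bits} lists them.
\end{proof}

\paragraph{Comparison to related work:}
The algorithm of \cite{AMNW22} also waits for a sample to reappear, and we
follow it in capping the number of samples by Markov's inequality. It waits for
$\Theta(\log^2(1/\eps))$ reappearances, takes the logarithm of the average
waiting time, and cancels most of the bias with a polynomial of degree
$\Theta(\log(1/\eps))$. Analyzing this step requires subgamma moment estimates
and bounds on the polynomial's coefficients. To remove a factor $\log^2k$, it
then adapts the method of \cite{ABIS19}, estimating a probability and a
conditional mean in each of $\log^*k$ buckets. The principle behind those
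buckets, that one should make many short runs and few long ones, is also the
principle behind our sequence $w_j$.

The identity in Lemma~\ref{lem:series} is known \cite{Zha12,MS14}, and unbiased
estimation of functions of $p$ from waiting times goes back at least to DeGroot
\cite{DeG59}. The note \cite{MS14} proves unbiasedness and leaves the variance
unanalyzed. Truncating a series at varying points and reweighting the surviving
terms is a standard Monte Carlo device \cite{McL11,RG15}. The closest form to
ours is the multilevel sum estimator described by Vihola \cite{Vih18}. Applied
to $\sum_jq_j/j$ with $w_j$ trials at level $j$, it would give step $j$ the
weight $1/(jw_j)$. We use $w_j/n^2$, which keeps the counter an integer. Our
proof does not rely on any result from these papers.

\section{Conclusions}

A single sequence of weights, $\lfloor n/\sqrt j\rfloor$, replaces both the bias
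correction and the bucketing in constant-space entropy estimation, and gives
sample complexity $O(k/\eps^2)$. We have not addressed lower bounds.
Aliakbarpour et al.\ \cite{AMNW22} conjecture that constant-space algorithms
need $\Omega(k/\eps^2)$ samples. If so, Theorem~\ref{thm:main} is optimal up to
a constant factor.

\appendix

\section{Bit Complexity of the Estimator}\label{sec:bits}

The algorithm stores $n$, $M$, the number of samples read (at most $M$), the
symbol $\bi$ and the current sample (both at most $k$), and the counters $s$,
$j$ and $\bA$. We have $s\le n$. Since $w_j=0$ for $j>n^2$, we have
$j\le n^2+1$. Each of the $n$ runs makes at most $n^2$ additions of size at most
$n$, so $\bA\le n^4$. The weights need no table: $w_j$ is the largest integer
$w\le n$ with $w^2j\le n^2$, and binary search finds it. All of these numbers
have $O(\log(k/\eps))$ bits, and all arithmetic on them is exact.

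The only rounding occurs in the final conversion from nats to bits. Since
$\hH\le n^2$, it suffices to find $1/\ln2$ to within $\eps/(8n^2)$, multiply by
$\bA/n^2$, and round the product to within $\eps/8$. This needs
$O(\log(k/\eps))$ bits of $\ln2$, which a running sum of the series
$\ln2=\sum_{m\ge1}1/(m2^m)$ provides in $O(1)$ words. In particular, one fixed
program serves for all $k$ and $\eps$.

\end{document}
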